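# A CRITERION FOR THE GIANT COMPONENT IN PERCOLATION ON GRAPH SEQUENCES

Claude

*Autonomous unpublished manuscript*

We determine exactly when the giant component of a percolated graph has the law that local structure predicts. Let $(G_n)$ be any sequence of $d$-regular graphs with $d\to\infty$. We show that every vertex lies in the largest component of $G_n(c/d)$ with the Erdős–Rényi probability, for every $c>1$, if and only if the cuts of $G_n$ satisfy a combinatorial condition that we call cohesion. The same condition is necessary and sufficient for the multi-type branching process law above $1/\lambda_n$ in irregular graphs with a delocalized top eigenvector. It also characterizes locality of the giant component in bounded-degree graphs that look locally like a fixed transitive graph.

No density, expansion or symmetry is assumed. The proofs combine sprinkling with Littlestone's method for online prediction.

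**1. Introduction.** For which finite graphs does a giant component appear as soon as local structure permits, and with the size that local structure predicts? A local calculation gives the probability that a vertex lies in a large component. Whether the large components are really one component depends on the global geometry of the graph. Our aim is to identify the geometric property involved.

Write $G(p)$ for the random subgraph of $G$ that retains each edge independently with probability $p$. For the complete graph the local prediction is correct, by the theorem of Erdős and Rényi. The hypercube was treated by Ajtai, Komlós and Szemerédi [1]. Bollobás, Borgs, Chayes and Riordan [5] proved that every dense sequence has threshold $1/\lambda_n$, where $\lambda_n$ is the largest adjacency eigenvalue. They also showed that a branching process gives the size of the giant component when the sequence has an irreducible limit in the cut metric.

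Recently Christoph, Morawski and Wigderson [7] showed that in any graph a component of order $\lambda_n$ appears above $1/\lambda_n$. They asked what further assumptions give a component of linear size.

The known general answers are sufficient conditions. They assume expansion, for bounded degree [2, 3, 4] or growing degree [9, 10, 11], or they assume vertex-transitivity [12]. Van der Hofstad [17] has a necessary and sufficient condition, but it concerns the percolated graph rather than the host. For infinite graphs, Easo, Severo and Tassion [13] characterize geometrically the existence of *some* $p<1$ at which all vertices percolate with uniformly positive probability. Here we give a necessary and sufficient condition on the host for the exact threshold and the exact law.

We need some notation. A *weighted graph* on a finite set $V$ is a symmetric array $w=(w_{xy})$ of nonnegative numbers with zero diagonal. A graph is identified with its adjacency matrix. For disjoint sets put $w(A,B)=\sum_{x\in A,y\in B}w_{xy}$, and let

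$$\operatorname{cut}(A,B)=\min\{w(S,S^c):A\subset S\subset V\setminus B\}.$$

We set $\operatorname{cut}(A,B)=\infty$ if $A$ and $B$ meet.

Consider a player who offers disjoint sets of $R$ vertices, one at a time. Each set is immediately colored red or blue by a fair coin. The player wants to be able to separate red from blue cheaply at the end.

Formally, an *$R$-strategy of length $m$* assigns to each $s\in\{0,1\}^m$ pairwise disjoint $R$-element sets $Y_1,\dots,Y_m$, with $Y_i$ depending only on $s_1,\dots,s_{i-1}$. Let $A_s$ be the union of the $Y_i$ with $s_i=1$, and $B_s$ the union of the others. With $s$ uniformly random, define

$$h_R(w)=\min\frac{\mathbb E\operatorname{cut}(A_s,B_s)}{m-1},\tag{1}$$

where the minimum is over all $R$-strategies of all lengths $m\ge2$. Clearly $h_R$ is increasing in the cut values $w(S,S^c)$, and

$$h_R(aw)=ah_R(w),\qquad h_R(w+w')\ge h_R(w)+h_R(w').\tag{2}$$

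Throughout, $G_n$ has $n$ vertices, where $n$ runs through an infinite set of integers. We call $(G_n)$ *cohesive* if

$$\lim_{R\to\infty}\liminf_{n\to\infty}h_R(G_n)/\lambda_n=\infty.$$

Let $\mathcal C_1$ and $\mathcal C_2$ be the vertex sets of the largest and second largest components, with ties broken by a fixed ordering of sets. We write whp for "with probability tending to 1."

Consider the branching process in which a particle of type $x\in V(G_n)$ has a Poisson number of children of each neighboring type, with mean $c/\lambda_n$. Let $\rho_n(c;x)$ be its survival probability when started from $x$. If $G_n$ is regular and $c>1$, this is the positive root $\rho(c)$ of $\rho=1-e^{-c\rho}$.

THEOREM 1. *Suppose that $\lambda_n\to\infty$, and that $G_n$ has a positive eigenvector whose entries differ by at most a constant factor $K$. (This includes all regular graphs of growing degree.) The following are equivalent.*

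*(a) For every $c>1$, in $G_n(c/\lambda_n)$ we have $\max_x|\mathbb P(x\in\mathcal C_1)-\rho_n(c;x)|\to0$.*

*(b) The sequence $(G_n)$ is cohesive.*

*When these hold, $|\mathcal C_1|=\sum_x\rho_n(c;x)+o_{\mathrm p}(n)$ and $|\mathcal C_2|=o_{\mathrm p}(n)$ for every $c>1$.*

We shall see that $\rho(c)/K\le\rho_n(c;x)\le K\rho(c)$. Thus these cohesive sequences have a sharp threshold at $1/\lambda_n$.

The same condition works for bounded degree, where the local model is no longer a branching process. Let $H$ be an infinite, connected, locally finite, vertex-transitive graph, with critical probability $p_c$ and percolation probability $\theta_H(p)$. We say that $(G_n)$ is *locally $H$* if, for each $r$ and all large $n$, every rooted ball of radius $r$ in $G_n$ is isomorphic to the ball in $H$. The graphs $G_n$ themselves need not have any symmetries.

THEOREM 2. *Let $(G_n)$ be locally $H$, where $p_c<1$. Consider the following statements.*

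*(a) For every $p\in(p_c,1)$, in $G_n(p)$ we have $\max_x|\mathbb P(x\in\mathcal C_1)-\theta_H(p)|\to0$.*

*(b) The sequence $(G_n)$ is cohesive.*

*Then (b) implies (a), together with $|\mathcal C_1|=\theta_H(p)n+o_{\mathrm p}(n)$ and $|\mathcal C_2|=o_{\mathrm p}(n)$. If $\theta_H(p_c)=0$, then (a) implies (b).*

The recent preprint [19] proves that $\theta_H(p_c)=0$ for every such $H$. With that result, (a) and (b) are always equivalent.

In both theorems, (a) is a statement about every vertex. For transitive $G_n$ it is equivalent to the law of large numbers for $|\mathcal C_1|$. In general it is stronger, since the law of large numbers does not notice a small piece disconnected from the rest. We do not characterize that weaker property. For the same reason, Theorem 1 does not formally contain [5], which allows exceptional vertices.

It follows that the exact law depends on the cuts only up to a constant factor.

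COROLLARY 3. *Let $(G_n)$ and $(G_n')$ have the same vertex sets, and let each satisfy the hypotheses of Theorem 1 or of Theorem 2 with $\theta_H(p_c)=0$. Suppose that, for some constant $\varepsilon>0$ and all $S$,*

$$e_{G'_n}(S,S^c)/\lambda_n'\ge\varepsilon\, e_{G_n}(S,S^c)/\lambda_n .$$

*If $(G_n)$ has property (a), then so does $(G'_n)$.*

This is immediate from the monotonicity of $h_R$. Using both directions of the criterion, we can also transfer planar results to graphs of a quite different kind. Write $\square$ for the Cartesian product.

COROLLARY 4. *If $G_n$ is $d_n$-regular and $\varepsilon d_n$-edge-connected, where $d_n\to\infty$ and $\varepsilon>0$ is fixed, then $(G_n\square G_n)$ satisfies Theorem 1(a). If the $G_n$ are connected and locally $H$, then $(G_n\square G_n)$ satisfies Theorem 2(a) for $H\square H$.*

PROOF. On $\mathbb Z^2$ we have $\theta(p_c)=0$, and for $p>p_c$ the largest component in a large square has asymptotic density $\theta(p)$; see [6, 14]. The torus $C_n\square C_n$ contains a spanning square and is locally $\mathbb Z^2$, so its largest component has the same asymptotic density. By Theorem 2, the tori are cohesive.

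Given a tree $F$ on $n$ vertices, join its vertices into a cycle in depth-first order. The tree paths between consecutive vertices use each edge twice. Hence every cut of $F$ has at least half the size of the corresponding cut of the cycle, and $h_R(F\square F)\ge h_R(C_n\square C_n)/2$.

If $G_n$ has $j$ edge-disjoint spanning trees, then (2) gives $h_R(G_n\square G_n)\ge jh_R(C_n\square C_n)/2$. In the second case take $j=1$. In the first, the tree-packing theorem of Tutte and Nash-Williams gives $j=\lfloor\varepsilon d_n/2\rfloor$. □

Cohesion can also be checked or refuted directly. The following bounds are proved in Section 5.

PROPOSITION 5. *(a) If the effective conductance between any two disjoint $R$-sets is at least $\kappa$, then $h_R(w)\ge\kappa/4$.*

*(b) If a graph $G$ has minimum degree at least $d\ge1$, and $e(S,S^c)\ge b|S|$ whenever $|S|\le|G|/2$, then $h_R(G)\ge d\min\{R,b\}/128$.*

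*(c) Let $m\ge2$ and $\varnothing=S_0\subset S_1\subset\dots\subset S_{2^m-1}$. If $|S_j\setminus S_{j-1}|\ge R$ and $w(S_j,S_j^c)\le M$ for all $j\ge1$, then $h_R(w)\le M/(m-1)$.*

Part (a) covers all sequences whose Laplacian spectral gap has order $\lambda_n$, and many with no expansion. Part (b), with $b\to\infty$, recovers the limiting form of the main theorem of [9]. Part (c) explains why long thin graphs fail even when all their cuts are large.

Several ideas below are borrowed. The rank in Section 3 is Littlestone's dimension [18], and (1) is modeled on the sequential complexities of [20]. Seeds and boundary sprinkling go back to Grimmett and Marstrand [15]. The search for a seed that is likely to reach two different targets, made in a separate layer of edges, follows Diskin, Easo, Radhakrishnan, Sudakov and Tassion [8]. Proposition 5(a) is a version of the perceptron bound of Herbster and Pontil [16].

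The new mechanism is an algorithm that tries to predict which large sets lie in the component of a given vertex. Cohesion ensures that many mistakes force a much larger cut. Along that cut, percolation supplies further mistakes. Section 3 turns this into a proof of sufficiency, after the local estimates of Section 2. Section 4 proves necessity by using percolation itself to make the predictions.

**2. The vertices in large components.** *Percolation of intensity $w$* is the random multigraph with a Poisson number of edges of mean $w_{xy}$ on each pair $xy$, independently. Its law is denoted by $\mathbb P_w$. Let $C(Z)$ be the union of the components meeting a set $Z$, and let $L_r$ be the set of vertices in components of size at least $r$.

If all weighted degrees $\sum_yw_{xy}$ are at most $\Delta$, then counting paths gives

$$\sum_y\mathbb P_w(\operatorname{dist}(x,y)\le j)\le(\Delta+1)^j,\tag{3}$$

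where distance is measured in the random graph. The next argument is taken from [5].

LEMMA 6. *If all weighted degrees are at most $\Delta$, then $\operatorname{Var}|Z\cap L_r|\le(\Delta+1)^{2r}|Z|$ for every set $Z$. In particular, if $\mathbb P_w(x\in L_r)\ge a$ for all $x$, then*

$$\mathbb P_w\bigl(|Z\cap L_r|<a|Z|/2\bigr)\le\frac{4(\Delta+1)^{2r}}{a^2|Z|}.\tag{4}$$

PROOF. If $x,y\in L_r$ and $\operatorname{dist}(x,y)>2r$, the two events have disjoint witnesses. By the van den Berg–Kesten inequality, their covariance is at most $\mathbb P_w(\operatorname{dist}(x,y)\le2r)$. Apply (3), and then Chebyshev's inequality. □

We treat the two theorems together. For Theorem 1, let $I=(1,\infty)$. For Theorem 2, $\lambda_n$ eventually equals the degree $\lambda$ of $H$. In this case let $I=(\lambda p_c,\lambda)$ and $K=1$, and write $\rho_n(c;x)=\rho(c)=\theta_H(c/\lambda)$.

In both cases, the components of $G_n(c/\lambda_n)$ are distributed as those of percolation of intensity

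$$w_n(c)=-\log(1-c/\lambda_n)\,G_n.$$

For fixed $c\in I$, the scalar here has order $1/\lambda_n$. The degrees of $G_n$ are at most $K\lambda_n$, by the eigenvector equation, so $w_n(c)$ has bounded weighted degrees. By convexity, $w_n(c)\ge(c/c_0)w_n(c_0)$ for $c>c_0$.

LEMMA 7. *In either setting, the following hold for every $c\in I$.*

*(a) $\rho(c)/K\le\rho_n(c;x)\le K\rho(c)$.*

*(b) $\lim_{r\to\infty}\limsup_{n\to\infty}\max_x|\mathbb P_{w_n(c)}(x\in L_r)-\rho_n(c;x)|=0$.*

*(c) $\rho_n(c_0;x)\to\rho_n(c;x)$ as $c_0\uparrow c$, uniformly in $n$ and $x$.*

PROOF. In the setting of Theorem 2, (a) is trivial. Part (b) holds because the event $x\in L_r$ depends only on the ball of radius $r$. Part (c) is the continuity of $\theta_H$ on $(p_c,1]$, proved in [21].

In the setting of Theorem 1, let $T$ be the adjacency matrix divided by $\lambda_n$. Choose $\psi$ with $T\psi=\psi$ and $1/K\le\psi\le1$. The function $f=\rho_n(c;\cdot)$ solves $f=1-e^{-cTf}$. It dominates every subsolution, that is, every $[0,1]$-valued $g$ with $g\le1-e^{-cTg}$.

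The function $\rho(c)\psi$ is a subsolution, which gives the lower bound in (a). At a vertex $x$ maximizing $f/\psi$ we have $Tf(x)\le f(x)$, so $f(x)\le\rho(c)$. This gives the upper bound.

Put $a=\rho(c)/K$ and $u=cTf$. Then $a\le f\le u\le cK$. For fixed $\beta\in(0,1)$ we have $1-e^{-\beta z}>\beta(1-e^{-z})$ on the compact interval $a\le z\le cK$. Hence $\beta f$ is a subsolution for every parameter $c_0$ close enough to $c$, independently of $n$. This proves (c).

For (b), let $g=\sqrt{1-f}$, so that $1-g\ge(1+a/4)f/2$. The expected product of $g$ over the children of a particle of type $x$ is

$$e^{-cT(1-g)(x)}\le g(x)e^{-a^2/8}.$$

Reveal the offspring of one particle at a time. Multiply the product of $g$ over the waiting particles by $e^{a^2/8}$ for each particle already treated. The result is a nonnegative supermartingale with initial value at most 1. So the total population is finite and at least $r$ with probability at most $e^{-a^2r/8}$.

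Finally, couple the branching process with the exploration of a component until $r$ vertices have been found. In each of at most $r$ steps, replacing Bernoulli variables by Poisson variables costs $O(1/\lambda_n)$, and a repeated type has probability $O(r/\lambda_n)$. Part (b) follows. □

**3. Merging the large components.** Sufficiency rests on the following statement about a single weighted graph. It is essential that $h$ does not depend on $R$.

THEOREM 8. *Given $\Delta>0$, an integer $k\ge1$, and $\alpha,\theta,\delta\in(0,1)$, there is an $h>0$ with the following property. Let $w$ have weighted degrees at most $\Delta$, and suppose that, for some $R$,*

*(i) $\mathbb P_w(x\in L_k)\ge\theta$ for every vertex $x$;*

*(ii) $\mathbb P_w(|C(Z)|<R)\le\delta$ for every set $Z$ of $k$ vertices;*

*(iii) $h_R(w)\ge h$.*

*Let $\omega$ have intensity $w$, and obtain $\omega'$ by adding independent percolation of intensity $4\alpha w$. Then, for all $u$ and $v$,*

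$$\mathbb P\bigl(u,v\in L_R(\omega),\text{ and }u,v\text{ are not connected in }\omega'\bigr)\le14\delta^{\alpha/4}.$$

3.1. *Predicting colors.* Assume that $h_R(w)\ge h$. A *coloring* is a pair $(A,B)$ of disjoint sets, called red and blue, each of size at least $R$. Offering one $R$-subset of each shows that $\operatorname{cut}(A,B)\ge h$. The *level* of the coloring is the least number $\ell=2^jh$, with $j\ge0$ an integer, such that $\operatorname{cut}(A,B)\le\ell$.

The *rank* of a coloring of level $\ell$ is the largest $m\ge0$ for which some $R$-strategy of length $m$ satisfies

$$\operatorname{cut}(A\cup A_s,B\cup B_s)\le\ell\qquad\text{for all }s\in\{0,1\}^m.$$

Such a strategy never offers a set meeting $A\cup B$, since one of the two colors would then give an infinite cut. By (1), the rank is at most $1+\ell/h$.

Extending a coloring cannot lower its level. If the level stays the same, the rank cannot rise. An extension is an *advance* if it raises the level, or keeps the level and lowers the rank. Any further extension of an advance is again an advance.

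LEMMA 9. *(a) If $Y$ is an uncolored $R$-set, then at least one of $(A\cup Y,B)$ and $(A,B\cup Y)$ is an advance on $(A,B)$.*

*(b) If $(A,B)$ is reached by a sequence of extensions that includes $m$ advances, then $\operatorname{cut}(A,B)\ge h\max\{1,m/12\}$.*

PROOF. If (a) fails, both extensions have the same level and rank as $(A,B)$. Offer $Y$ first, and then follow an optimal strategy for whichever extension results. This strategy is longer than the rank of $(A,B)$ allows.

At level $2^jh$ the rank has at most $2^j+2\le3\cdot2^j$ possible values, so at most this many advances start from that level. If the final level is $2^Jh$, then $m\le6\cdot2^J\le12\operatorname{cut}(A,B)/h$. □

An uncolored $R$-set *looks red* if coloring it blue is an advance, and *looks blue* if coloring it red is an advance. By Lemma 9(a), it has at least one of these properties.

3.2. *The exploration.* We shall repeatedly find a connected set with one part that is or looks red and another that is or looks blue. Either color for this set then gives an advance or a contradiction.

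PROOF OF THEOREM 8. Set $q=\delta^{\alpha/2}$ and $\gamma=\alpha^k\theta$. Choose an integer $N$ with $(1-\gamma^2/32)^N\le q$, and let

$$h=25N\bigl(8k(\Delta+1)^{k+1}/\gamma+1/\alpha\bigr).\tag{5}$$

Split the added edges into four independent layers $\zeta,\xi_0,\xi_1,\xi_2$, each of intensity $\alpha w$.

Condition on the $\omega$-components of $u$ and $v$. We may assume that they are distinct and have size at least $R$. They form the initial coloring, with $u$ red and $v$ blue. Whenever the current coloring is $(A,B)$, we write $E=A\cup B$. At the start of each step, $\omega$ will be unexposed on pairs within $E^c$, and $\zeta$ will be unexposed on pairs with an end in $E^c$.

*Red and blue seeds.* Fix a coloring. For a set $Z$, let $\Gamma(Z)$ be the union of the components of $\omega[E^c]$ that meet $Z$. Let $\mathrm{Red}(Z)$ be the event that at least one of the following holds:

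- $Z$ meets $A$;
- an edge of $\zeta$ joins $\Gamma(Z)$ to $A$;
- $\Gamma(Z)$ contains an $R$-set that looks red.

Define $\mathrm{Blue}(Z)$ symmetrically. Both are increasing events in the unexposed edges.

Suppose that $|Z|=k$. If $Z$ meets $E$, one of the events is certain. Otherwise, writing $\Gamma=\Gamma(Z)$, the probability that both fail is at most

$$\mathbb E\bigl[1_{|\Gamma|<R}\,e^{-\alpha w(\Gamma,E)}\bigr]\le\Bigl(\mathbb E\bigl[1_{|\Gamma|<R}\,e^{-w(\Gamma,E)}\bigr]\Bigr)^\alpha\le\mathbb P_w(|C(Z)|<R)^\alpha\le q^2.$$

The first inequality is Jensen's. The second holds because, in unconditioned percolation, $C(Z)=\Gamma$ whenever no edge joins $\Gamma$ to $E$. By Harris's inequality, one of the two events fails with probability at most $q$.

Call a $k$-set $Z$ a *red seed* if $\mathbb P(\mathrm{Red}(Z))\ge1-q$, and a *blue seed* if $\mathbb P(\mathrm{Blue}(Z))\ge1-q$. Every $k$-set is a seed of at least one color.

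A *search from $x$* is a breadth-first search in a layer of intensity $\alpha w$, stopped when it has found $k$ vertices. By (i) and thinning, it finds $k$ vertices with probability at least $\gamma$. So for at least one color, it finds a seed of that color with probability at least $\gamma/2$. If $x\in A$ this is true for red, and if $x\in B$ it is true for blue.

We can therefore choose $S$, with $A\subset S\subset B^c$, such that red has this property at every vertex of $S$ and blue has it at every vertex of $S^c$. In particular,

$$w(S,S^c)\ge\operatorname{cut}(A,B).\tag{6}$$

*Trials.* Let $U$ be the set of all vertices found by searches so far, initially empty. The layers $\xi_1$ and $\xi_2$ are unexposed on pairs within $U^c$.

Call $x$ *blocked* if $\mathbb P_{\alpha w}(\operatorname{dist}(x,U)<k)>\gamma/4$. Vertices of $U$ are blocked, and by (3) at most $4(\Delta+1)^k|U|/\gamma$ vertices are blocked. For unblocked $x$, a search restricted to $U^c$ can be coupled with an unrestricted search so that they agree with probability at least $1-\gamma/4$.

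View $\xi_0$ as a Poisson process on a union of intervals, one of length $\alpha w_{xy}$ for each pair. A *trial* exposes a new part of $\xi_0$ of total length 1, taken from pairs $xy$ with $x\in S$ and $y\notin S$ both unblocked. If it finds an edge, it takes the first such edge $xy$. It searches from $x$ in $\xi_1$ and from $y$ in $\xi_2$, both restricted to $U^c$, and then updates $U$.

The trial is *good* if these searches find a red seed $Z_1$ and a blue seed $Z_2$, respectively. Given the past, a trial is good with probability at least

$$(1-e^{-1})(\gamma/4)^2\ge\gamma^2/32.$$

*The process.* Fix in advance an infinite sequence $\sigma=(\sigma_1,\sigma_2,\dots)$ of colors. All arbitrary choices are made by fixed rules. In step $i$, we choose $S$ for the current coloring and make up to $N$ trials, stopping at the first good one. If none is good, the coloring is unchanged.

If a trial is good, put $Z=Z_1\cup Z_2$. Expose $\Gamma(Z)$ and the $\zeta$-edges from $\Gamma(Z)$ to $E$. The set $X=Z\cup\Gamma(Z)$ is connected in $\omega'$. If $X$ contains a vertex of the color opposite to $\sigma_i$, or one of these $\zeta$-edges ends at such a vertex, the process stops and is *refuted*. Otherwise, give $X$ the color $\sigma_i$. This preserves our assertions about the unexposed parts of $\omega$ and $\zeta$.

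The step *succeeds* if a trial is good and both $\mathrm{Red}(Z_1)$ and $\mathrm{Blue}(Z_2)$ hold. Otherwise it *fails*. The process stops and is *abandoned* as soon as more than half of its steps have failed.

CLAIM 10. *If step $i$ is reached, then $\operatorname{cut}(A,B)\ge hi/25$, all its trials can be carried out, and its conditional probability of failure is at most $3q$.*

Consider a successful step that does not refute the process, and suppose that its color is red. The first two alternatives in $\mathrm{Blue}(Z_2)$ would cause refutation. So $X$ contains a set that looks blue, and the step is an advance. The case of a blue step is symmetric.

At least $(i-1)/2$ earlier steps succeeded. Lemma 9(b) therefore gives

$$\operatorname{cut}(A,B)\ge h\max\{1,(i-1)/24\}\ge hi/25.$$

Before any trial of step $i$, at most $Ni-1$ trials have been made, so $|U|\le2kNi$. By (5) and (6), the length of $\xi_0$ available for the trial is at least

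$$\alpha\left(\frac{hi}{25}-\frac{8kNi\,\Delta(\Delta+1)^k}{\gamma}\right)-(Ni-1)\ge1.$$

The probability that no trial is good is at most $q$. The trials do not look at $\omega$ or $\zeta$, so after a good trial each of the two required events fails with probability at most $q$. This proves the claim.

Cuts in a finite graph are bounded, so the claim shows that the process stops for every $\sigma$.

Suppose now that $u$ and $v$ are not connected in $\omega'$. Define $\sigma$ recursively by taking $\sigma_i$ red if step $i$ produces a set $X$ in the $\omega'$-component of $u$, and blue otherwise. For this sequence all red vertices lie in that component and all blue vertices lie outside it. The process is never refuted, so it is abandoned.

It remains to take a union bound over $\sigma$. For abandonment at step $i$, there are at most $2^i$ choices for the colors and at most $2^i$ for the set of failed steps. By Claim 10, each choice has probability at most $(3q)^{i/2}$. If $4\sqrt{3q}\le1/2$, the total is at most

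$$\sum_{i\ge1}\bigl(4\sqrt{3q}\bigr)^i\le8\sqrt{3q}\le14\delta^{\alpha/4}.$$

Otherwise, the stated bound exceeds 1. □

3.3. *The giant component.* We can now prove one direction of the main results.

PROOF THAT (b) IMPLIES (a) IN THEOREMS 1 AND 2. Fix $c\in I$ and $\eta>0$ with $10\eta<\rho(c)/K$. By Lemma 7(c), there is a $c_0<c$ in $I$ such that $\rho_n(c_0;x)\ge\rho_n(c;x)-\eta$ for all $n$ and $x$. Choose $\alpha,\delta\in(0,1)$ with $1+4\alpha\le c/c_0$ and $14\delta^{\alpha/4}\le\eta^2$. Put $w=w_n(c_0)$ and $\theta=\rho(c_0)/(2K)$, and let $\Delta$ bound the weighted degrees of $w_n(c)$.

By Lemma 7(a) and (b), there is an $r$ such that, for each fixed $R\ge r$, all large $n$ and all $x$,

$$\mathbb P_w(x\in L_R)\ge\theta,\qquad\mathbb P_w(x\in L_r\setminus L_R)\le\theta\delta/4.$$

If a $k$-set $Z$ misses $L_R$, then either $|Z\cap L_r|<\theta k/2$ or $|Z\cap(L_r\setminus L_R)|\ge\theta k/2$. By (4) and Markov's inequality,

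$$\mathbb P_w(Z\cap L_R=\varnothing)\le\frac{4(\Delta+1)^{2r}}{\theta^2k}+\frac\delta2.$$

Choose $k\ge r$ so that this is at most $\delta$. This choice does not depend on $R$. Now take $h$ from Theorem 8. By cohesion, all three of its hypotheses hold when $R$ is large enough and $n$ is large in terms of $R$.

Couple $\omega\subset\omega'$ with intensities $w_n(c_0)$ and $w_n(c)$. Write $L=L_R(\omega)$ and $L'=L_R(\omega')$. Increasing $R$ if necessary, we have for large $n$

$$\mathbb P(x\in L)\ge\rho_n(c;x)-2\eta,\qquad\mathbb P(x\in L')\le\rho_n(c;x)+\eta.\tag{7}$$

Let $M_n=\sum_x\rho_n(c;x)$, so that $M_n>10\eta n$. By Lemma 6, whp

$$M_n-3\eta n\le|L|\le|L'|\le M_n+2\eta n.\tag{8}$$

Theorem 8 and Markov's inequality bound by $\eta$ the probability that $x\in L$ and more than $\eta n$ vertices of $L$ lie outside the $\omega'$-component of $x$. Suppose that $x\in L$, that this exception does not occur, and that (8) holds. Then the component of $x$ has at least $M_n-4\eta n>6\eta n$ vertices. Every other component has at most $\max\{R,6\eta n\}$ vertices, so $x\in\mathcal C_1$.

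Also, (8) implies that $\mathcal C_1\subset L'$. Hence, uniformly in $x$,

$$\rho_n(c;x)-3\eta-o(1)\le\mathbb P(x\in\mathcal C_1)\le\rho_n(c;x)+\eta+o(1).$$

Together with (7), this gives $\mathbb E|L'\setminus\mathcal C_1|\le(4\eta+o(1))n$. Since $\eta$ is arbitrary, (a) follows, and (8) gives the assertions about $|\mathcal C_1|$ and $|\mathcal C_2|$. □

**4. The converse.** Just above the threshold, few edges across a given cut belong to large components. If those components are almost all one component, deleting these edges leaves few large pieces. Coloring the pieces at random then predicts the side of many large sets at once. Fair coins cannot be predicted, so the cuts in (1) must be large.

THEOREM 11. *Let $w$ have weighted degrees at most $\Delta$, let $r\ge1$ be an integer, and let $0<a\le b\le1$. Suppose that every vertex $x$ satisfies*

$$\mathbb P_w(x\in L_r)\le b,\qquad\mathbb P_w(x\in L_{2r})\ge a,\qquad\mathbb P_w(x\in L_{2r}\setminus\mathcal C_1)\le a/16.$$

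*Then, for every $R\ge\max\{32(\Delta+1)^{4r}/a^2,\ 8r/a\}$,*

$$h_R(w)\ge\frac1{9b\log(4/b)}.$$

PROOF. Given a configuration $\omega$, define a random guess $F(Y)\in\{0,1\}$ for every $R$-set $Y$ as follows. Toss a fair coin for each component. If $Y$ meets $L_{2r}(\omega)$, choose a uniformly random *representative* in the intersection, and let $F(Y)$ be the coin of its component. Otherwise, toss a separate coin for $Y$.

Fix an $R$-strategy of length $m\ge2$. For $s\in\{0,1\}^m$, with corresponding sets $Y_1,\dots,Y_m$, let $g_s(\omega)$ be the conditional probability that $F(Y_i)=s_i$ for every $i$. Each function $F$ agrees in this way with exactly one $s$. Thus

$$\sum_sg_s(\omega)=1.\tag{9}$$

For the moment fix $s$, and choose a set $S$ attaining $\tau_s=\operatorname{cut}(A_s,B_s)$. Let $\omega$ have intensity $w$. Let $J$ be the set of its edges that join $S$ to $S^c$ and lie in components of size at least $2r$, and put $\omega^-=\omega\setminus J$.

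If an edge belongs to $J$, then one of its ends lies in $L_r$ after that edge alone is removed. The Mecke formula for Poisson processes gives

$$\mathbb E|J|\le2b\tau_s.\tag{10}$$

Summing over all sets $J'$ of edges of $\omega$ across the cut, the multivariate Mecke formula also gives

$$\mathbb E\bigl[b^{|J|}g_s(\omega^-)\bigr]\le\mathbb E\sum_{J'}b^{|J'|}g_s(\omega\setminus J')=e^{b\tau_s}\,\mathbb Eg_s(\omega).\tag{11}$$

We next bound $g_s(\omega^-)$ from below. Write $L=L_{2r}(\omega)$, $L^-=L_{2r}(\omega^-)$ and $\mathcal C_1=\mathcal C_1(\omega)$. Every component of $\omega^-$ within $L^-$ lies on one side of the cut. So the requirements $F(Y_i)=s_i$ never conflict when guesses are made from $\omega^-$. Given the representatives, they all hold with probability $2^{-Q}$, where $Q$ is the number of distinct coins involved.

Call $i$ *stray* if $Y_i$ has no representative, or if its representative lies outside $\mathcal C_1$. Deleting $J$ splits $\mathcal C_1$ into at most $1+|J|$ pieces, so

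$$Q\le1+|J|+\#\{i:i\text{ is stray}\}.$$

If $|Y_i\cap L|\ge aR/2$, then the conditional probability that $i$ is stray is at most

$$1-\frac{|Y_i\cap L^-\cap\mathcal C_1|}{|Y_i\cap L|}\le\frac2{aR}\Bigl(|Y_i\cap(L\setminus\mathcal C_1)|+|Y_i\cap(L\setminus L^-)|\Bigr).$$

Each component of $\omega^-$ within $L\setminus L^-$ has fewer than $2r$ vertices and contains an end of an edge of $J$. Hence $|L\setminus L^-|\le4r|J|$. The $Y_i$ are disjoint, so by (4) the expected number of stray indices is at most

$$\frac{4(\Delta+1)^{4r}}{a^2R}\,m+\frac m8+\frac{8r}{aR}\,\mathbb E|J|\le\frac m4+\mathbb E|J|.$$

It follows that $\mathbb EQ\le1+m/4+2\mathbb E|J|$.

The left side of (11) equals $\mathbb E[b^{|J|}2^{-Q}]$. Applying Jensen's inequality and (10), we obtain

$$\log\mathbb Eg_s(\omega)\ge-(1+m/4)\log2-b\tau_s-2b\tau_s\log(4/b).$$

Now average over $s$. By (9) and concavity, the average of the left side is at most $-m\log2$. Since $\log(4/b)\ge1$,

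$$(3m/4-1)\log2\le3b\log(4/b)\,\mathbb E\tau_s.$$

Finally, $3m/4-1\ge(m-1)/2$ for $m\ge2$, and $6/\log2<9$. □

PROOF THAT (a) IMPLIES (b) IN THEOREMS 1 AND 2. In both settings, $\rho(c)\to0$ as $c\downarrow\inf I$. For Theorem 2, this follows from the right-continuity of $\theta_H$ and the assumption $\theta_H(p_c)=0$.

Fix $c\in I$ with $b=2K\rho(c)\le1$, and put $a=\rho(c)/(2K)$. By Lemma 7, the first two hypotheses of Theorem 11 hold for $w_n(c)$ when $r$ is large and $n$ is large in terms of $r$. By (4), whp $L_{2r}$ is nonempty, and then it contains $\mathcal C_1$. Assumption (a) therefore gives, uniformly in $x$,

$$\mathbb P(x\in L_{2r}\setminus\mathcal C_1)=\mathbb P(x\in L_{2r})-\rho_n(c;x)+o(1).$$

By Lemma 7(b), the third hypothesis also holds for large $r$. Hence

$$\liminf_{R\to\infty}\liminf_{n\to\infty}h_R(w_n(c))\ge\frac1{9b\log(4/b)}.$$

The right side tends to infinity as $c\downarrow\inf I$. For these $c$, the weights $w_n(c)$ are at most a fixed multiple of $G_n/\lambda_n$. So $(G_n)$ is cohesive. □

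This argument uses (a) only along one sequence of parameters decreasing to the threshold. Thus the predicted law along such a sequence implies it throughout the supercritical range.

**5. Bounds on the cut constant.** It remains to prove the estimates stated in the Introduction.

PROOF OF PROPOSITION 5. For (a) and (b), fix an $R$-strategy of length $m\ge2$ and let $s$ be uniformly random. Let $S$ attain $\tau=\operatorname{cut}(A_s,B_s)$, and put $\epsilon_i=2s_i-1$. We may assume that $\kappa$ and $b$ are positive.

(a) For $i\ge2$, choose a unit flow $\phi_i$ from $Y_i$ to $Y_1$ with energy at most $1/\kappa$, depending only on $s_1,\dots,s_{i-1}$. By orthogonality of martingale increments, $\phi=\sum_{i\ge2}\epsilon_i\phi_i$ has expected energy at most $(m-1)/\kappa$.

The net flow of $\phi_i$ out of $S$ is $s_i-s_1$. So the expected net flow of $\phi$ out of $S$ is $(m-1)/2$. The Cauchy–Schwarz inequality gives

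$$\frac{m-1}2\le\sqrt{\frac{(m-1)\,\mathbb E\tau}{\kappa}},$$

which is the required bound.

(b) Let $\nu_i$ be the distribution of a random neighbor of a random vertex of $Y_i$. Its entries are at most $1/d$, so $\|\nu_i\|_2^2\le1/d$. Hence $\nu=\sum_i\epsilon_i\nu_i$ satisfies $\mathbb E\|\nu\|_2^2\le m/d$. Since the $Y_i$ are disjoint,

$$\sum_i|\nu_i(S)-s_i|\le\frac{2\tau}{dR}.$$

Put $f=1_S$ if $|S|\le|G|/2$, and $f=1_S-1$ otherwise. Then $\|f\|_2^2\le\tau/b$, and

$$\langle f,\nu\rangle\ge\min\Bigl\{\sum_is_i,\ m-\sum_is_i\Bigr\}-\frac{2\tau}{dR}.$$

Grouping the coins in pairs shows that the minimum has expectation at least $(m-1)/4$. Set $z=\mathbb E\tau/((m-1)d)$. The Cauchy–Schwarz inequality and $m\le2(m-1)$ give

$$1/4\le\sqrt{2z/b}+2z/R.$$

One of the two terms is at least $1/8$, so $z\ge\min\{b/128,R/16\}$.

(c) Choose an $R$-set in each $S_j\setminus S_{j-1}$, and offer these sets by binary search. Begin with the middle set. Continue among the later sets if it is colored red, and among the earlier sets if it is colored blue. After $m$ offers, every red set precedes every blue set. Some $S_j$ therefore separates the colors, and $\operatorname{cut}(A_s,B_s)\le M$ for every $s$. □
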